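\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\En}{E^{**}_{n}}
\newcommand{\Ep}{E^{**}_{p}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{Stable hulls and two lifting problems for Lebesgue--Bochner spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using random norms from random functional analysis, we prove that the Lebesgue--Bochner space $L^1(\mu,X)$ is an $L$-summand in its bidual whenever the Banach space $X$ is. Neither separability nor the Radon--Nikod\'ym property is assumed. This yields a Lebesgue-type decomposition of vector measures, an intersection theorem for random balls and a fixed point theorem. We also give a separable Schur space $X$ such that $L^1([0,1],X)$ embeds into no strongly weakly compactly generated space. This answers a question of Schl\"uchtermann and Wheeler in the negative.
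\end{abstract}

\noindent\textbf{Keywords:} $L$-embedded space, Lebesgue--Bochner space, $\sigma$-stable hull, random norm, strongly weakly compactly generated space

\noindent\textbf{MSC Classification:} 46E40, 46B20, 46B50, 46G10, 46H25

\tableofcontents

\section{Introduction}\label{sec.1}

In 1952, Yosida and Hewitt \cite{YH} split every bounded finitely additive measure into a countably additive part and a purely finitely additive part. Their theorem shows that $L^1(\mu)^{**}$ is the $\ell^1$-sum of $L^1(\mu)$ and a singular part. Banach spaces that sit in their biduals in this way are called $L$-embedded. They include the reflexive spaces, the preduals of von Neumann algebras and the Hardy space $H^1$; see \cite[Chapter~IV]{HWW}. Pfitzner proved that $L$-embedded spaces have Pe\l czy\'nski's property $(V^*)$ \cite{Pf93} and that the separable ones are unique preduals \cite{Pf07}. Bader, Gelander and Monod \cite{BGM} found a fixed point theorem for these spaces and used it to give a short solution of the derivation problem.

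A second feature of $L^1(\mu)$, for finite $\mu$, is that one weakly compact set approximately absorbs all the others. In 1988, Schl\"uchtermann and Wheeler \cite{SW} called such spaces strongly weakly compactly generated (briefly, SWCG). For each of the two properties there is a basic lifting problem.

\begin{problem}\label{prob.A}
If $X$ is $L$-embedded, is $L^1(\mu,X)$ also $L$-embedded?
\end{problem}

\begin{problem}[\cite{SW}]\label{prob.B}
If $X$ is SWCG and $\mu$ is finite, is $L^1(\mu,X)$ also SWCG?
\end{problem}

To the best of our knowledge, both have remained open, even for separable $X$. The three subsections below describe the earlier work, the method and the results. Throughout, $(\Omega,\F,P)$ is a probability space, $X$ is a real or complex Banach space with closed unit ball $B_X$, and $I_A$ is the indicator of $A\in\F$.

\subsection{The difficulty caused by noncompactness in Lebesgue--Bochner spaces}\label{sec.1.1}

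Problem~\ref{prob.A} has a positive answer for reflexive $X$; see \cite[Chapter~IV]{HWW}. The answer is also positive for the predual of a von Neumann algebra, since $L^1(\mu,X)$ is then again such a predual. Further cases arise from these through suitable subspaces and quotients. The weaker question of whether $L^1(\mu,X)$ is complemented in its bidual, or in a space of vector measures, was studied by Rao \cite{Rao94,Rao99} and Emmanuele \cite{Emm} under additional hypotheses, such as the Radon--Nikod\'ym property. Two consequences of being $L$-embedded are known to lift in general: weak sequential completeness, by Talagrand \cite{Tal84}, and property $(V^*)$, by Randrianantoanina \cite{Ran}.

One would like to apply the $L$-projection $\pi:X^{**}\to X$ at each point of $\Omega$. There are three obstacles. First, elements of $L^1(P,X)^{**}$ are not $X^{**}$-valued functions. Second, $\pi$ is not weak$^*$ continuous in general, so there is no apparent reason for it to preserve measurability. Third, when $X$ is not separable, a function obtained in this way has no apparent reason to be essentially separably valued.

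Problem~\ref{prob.B} has a positive answer when $X$ is reflexive \cite{SW}. Lajara and Rodr\'iguez \cite{LR} proved that, for any SWCG space $X$, the required approximation holds for the weakly compact subsets of $L^1(P,X)$ that are decomposable. Rodr\'iguez \cite{Rod} showed that, even for a separable Schur space $X$, the functions in a weakly compact subset of $L^1(P,X)$ need not take their values, with uniformly high probability, in one weakly compact subset of $X$. This rules out the most natural proof, but does not decide the problem.

\subsection{An approach through $\sigma$-stable sets}\label{sec.1.2}

A set of random elements is $\sigma$-stable if it is closed under concatenation along countable measurable partitions. The notion is due to Guo \cite{Guo10}, and it underlies the theory of stable compactness in \cite{GMPTY}. Guo, Mu and Tu \cite{GMT} recently used it to prove a random KKM mapping principle. They impose the covering condition on a $\sigma$-stable hull, replace compactness by an intersection property of $\sigma$-stable sets, and pass from partial fixed points to a fixed point by exhaustion.

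We adopt their viewpoint of random functional analysis, and our proof resembles this method in outline, although no theorem of \cite{GMT} is needed. The essential part of the bidual of $L^1(P,X)$ carries a random norm, as in the theory of random normed modules \cite{Guo10,HLR}. An identity between random norms that holds on a set also holds on its $\sigma$-stable hull. It therefore suffices to test the $L$-decomposition against countably many constant functions, and countably many conditions can be examined at a single point of $\Omega$. A finite intersection argument keeps the resulting function inside a separable subspace. Finally, the partial solutions obtained over separable subspaces are assembled by exhaustion.

Two further ideas come from elsewhere. The description of a bidual element by a sequence and its convex blocks belongs to the theory of types; see \cite{HM}. The pointwise use of convex blocks in $L^1(P,X)$ goes back to \cite{Tal84}.

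\subsection{The main contributions of this paper}\label{sec.1.3}

We construct an $L$-projection for the random norm (Theorem~\ref{thm.random}) and deduce a positive answer to Problem~\ref{prob.A} for every Banach space and every measure (Theorem~\ref{thm.main}). We then give applications to vector measures (Theorem~\ref{thm.measures}), to intersections of random balls (Theorem~\ref{thm.balls}), and to fixed points and preduals (Corollary~\ref{cor.fixed}).

Problem~\ref{prob.B} concerns sets that need not be $\sigma$-stable, and its answer is negative (Theorem~\ref{thm.swcg}). The space used is a variant of the tree space of Talagrand \cite{Tal83}, who showed that the Dunford--Pettis property does not lift. The new point is an array in $L^1(P,X)$ in which every column is isometrically equivalent to the basis of $\ell^1$ and every diagonal is weakly null.

Section~\ref{sec.2} contains the definitions and statements, and Section~\ref{sec.3} the proofs. Section~\ref{sec.4} explains why the two answers differ.

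\section{Preliminaries and main results}\label{sec.2}

\subsection{Preliminaries}\label{sec.2.1}

We regard every Banach space as a subspace of its bidual. For a closed subspace $Y\subseteq X$, we identify $Y^{**}$ with the weak$^*$ closure $Y^{\perp\perp}$ of $Y$ in $X^{**}$.

\begin{definition}[\cite{HWW}]
A linear projection $Q$ on a Banach space is an \emph{$L$-projection} if $\|v\|=\|Qv\|+\|v-Qv\|$ for all $v$. Its range is called an \emph{$L$-summand}. The space $X$ is \emph{$L$-embedded} if it is an $L$-summand in $X^{**}$.
\end{definition}

When $X$ is $L$-embedded, $\pi:X^{**}\to X$ denotes the $L$-projection and $d(z):=\|z-\pi z\|$. Thus
\begin{equation}\label{eq.L}
\|z-x\|=d(z)+\|\pi z-x\|,\qquad z\in X^{**},\ x\in X.
\end{equation}
We use two standard facts from \cite{HWW}. The second adjoint of an $L$-projection is an $L$-projection, and an $\ell^1$-sum of $L$-embedded spaces is $L$-embedded.

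\begin{definition}[\cite{SW}]
A Banach space $W$ is \emph{SWCG} if it contains a weakly compact set $G$ with the following property: for every weakly compact $K\subseteq W$ and every $\varepsilon>0$, there is $n\in\mathbb N$ such that $K\subseteq nG+\varepsilon B_W$.
\end{definition}

By Krein's theorem, $G$ may be taken absolutely convex.

Let $L^0(\F,X)$ be the space of equivalence classes of strongly measurable $X$-valued functions. Its random norm is $|f|(\omega)=\|f(\omega)\|$. Elements of $X$ are identified with constant functions.

\begin{definition}[\cite{Guo10}]
The \emph{$\sigma$-stable hull} $\sigma(H)$ of $H\subseteq L^0(\F,X)$ is the set of all $\sum_kI_{A_k}h_k$, where $h_k\in H$ and $(A_k)$ is a countable measurable partition of $\Omega$.
\end{definition}

From now on, $E:=L^1(P,X)$. Multiplication by $I_A$ is an $L$-projection on $E$, and we denote its second adjoint by $I_A$ as well. For $\Phi\in E^{**}$, the formula
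\[
\nu_\Phi(A):=\|I_A\Phi\|
\]
then defines a finitely additive measure that vanishes on $P$-null sets. Put
\begin{align*}
\En&:=\{\Phi\in E^{**}\mid \nu_\Phi(A)\to0\text{ as }P(A)\to0\},\\
\Ep&:=\{\Phi\in E^{**}\mid \text{for each }\varepsilon>0\text{ there is }A\text{ with }P(A)<\varepsilon\text{ and }I_A\Phi=\Phi\}.
\end{align*}
Both are linear subspaces, and $E\subseteq\En$. The next statement is a routine form of the Yosida--Hewitt decomposition, valid for every $X$.

\begin{proposition}\label{prop.YH}
$E^{**}=\En\oplus_1\Ep$.
\end{proposition}

For $\Phi\in\En$, the measure $\nu_\Phi$ is countably additive. We call $|\Phi|:=d\nu_\Phi/dP$ the \emph{random norm} of $\Phi$. It extends the random norm of $E$ and satisfies
\begin{equation}\label{eq.rn}
\|\Phi\|=\int|\Phi|\,dP,\qquad |\Phi+\Psi|\le|\Phi|+|\Psi|,\qquad |\lambda I_A\Phi|=|\lambda|\,I_A|\Phi|
\end{equation}
for $\Phi,\Psi\in\En$ and scalars $\lambda$. For $\varphi\in E^*$, the set function $A\mapsto(I_A\Phi)(\varphi)$ is additive and dominated by $\|\varphi\|\nu_\Phi$. Its density with respect to $P$ is denoted by $\langle\Phi,\varphi\rangle$. This density is linear in $\Phi$, and
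\begin{equation}\label{eq.pair}
|\langle\Phi,\varphi\rangle|\le\|\varphi\|\,|\Phi|\quad\text{a.s.}
\end{equation}

\subsection{The random $L$-projection and the lifting theorem}\label{sec.2.2}

Our main step is the following random version of \eqref{eq.L}.

\begin{theorem}\label{thm.random}
Let $X$ be $L$-embedded. There is a linear projection $\Pi$ of $\En$ onto $E$ such that
\begin{equation}\label{eq.main}
|\Phi-f|=|\Phi-\Pi\Phi|+|\Pi\Phi-f|\quad\text{a.s.}
\end{equation}
for all $\Phi\in\En$ and $f\in E$.
\end{theorem}

It leads to the solution of Problem~\ref{prob.A}.

\begin{theorem}\label{thm.main}
Let $\mu$ be any measure with $L^1(\mu)\ne\{0\}$, and let $X$ be any Banach space. Then $L^1(\mu,X)$ is $L$-embedded if and only if $X$ is $L$-embedded.
\end{theorem}

\subsection{Vector measures, random balls and fixed points}\label{sec.2.3}

Let $\operatorname{cabv}(P,X)$ be the space of countably additive measures $m:\F\to X$ of bounded variation that vanish on $P$-null sets, with the total variation norm. It contains $E$ as the subspace of measures having a Bochner density.

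\begin{theorem}\label{thm.measures}
If $X$ is $L$-embedded, then $L^1(P,X)$ is an $L$-summand in $\operatorname{cabv}(P,X)$.
\end{theorem}

A \emph{random ball} is a set $\{g\in L^0(\F,X)\mid |g-f|\le r\text{ a.s.}\}$, where $f\in L^0(\F,X)$ and $r$ is a finite nonnegative random variable. Random balls are $\sigma$-stable. They have the intersection property that stable compactness supplies in \cite{GMT}, although no compactness is assumed here.

\begin{theorem}\label{thm.balls}
If $X$ is $L$-embedded, then every family of random balls in $L^0(\F,X)$ with the finite intersection property has a common point.
\end{theorem}

For each nonempty bounded subset of an $L$-embedded space, there is a point fixed by all isometries of the space that preserve the subset \cite[Theorem~A]{BGM}. A separable $L$-embedded space is the unique isometric predual of its dual \cite{Pf07}. Theorem~\ref{thm.main} therefore has the following immediate consequence.

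\begin{corollary}\label{cor.fixed}
Let $X$ be $L$-embedded.
\begin{enumerate}
\item[(1)] Every group of isometries of $L^1(\mu,X)$ with a bounded orbit has a fixed point.
\item[(2)] If $L^1(\mu,X)$ is separable, then it is the unique isometric predual of its dual.
\end{enumerate}
\end{corollary}

\subsection{The Schl\"uchtermann--Wheeler problem}\label{sec.2.4}

Recall that $X$ has the Schur property if its weakly null sequences are norm null. The next theorem solves Problem~\ref{prob.B}.

\begin{theorem}\label{thm.swcg}
There is a separable real Banach space $X$ with the Schur property, hence SWCG, such that for every atomless probability measure $P$ the space $L^1(P,X)$ is not isomorphic to a subspace of any SWCG space.
\end{theorem}

\section{Proofs}\label{sec.3}

\subsection{Proofs of the results in Subsections~\ref{sec.2.1} and~\ref{sec.2.2}}\label{sec.3.1}

\begin{proof}[Proof of Proposition~\ref{prop.YH}]
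Let $\Phi\in\En$ and $\Psi\in\Ep$. Choose $A_k$ with $P(A_k)\to0$ and $I_{A_k}\Psi=\Psi$. Then
\[
\|\Phi+\Psi\|=\|I_{A_k^c}\Phi\|+\|I_{A_k}\Phi+\Psi\|\longrightarrow\|\Phi\|+\|\Psi\|.
\]
It remains to decompose an arbitrary $\Phi\in E^{**}$.

By \cite[Section~1]{YH}, we have $\nu_\Phi=c+p$, where $c\ge0$ is countably additive and $p\ge0$ is purely finitely additive. Moreover, there are decreasing sets $A_k$ with $P(A_k)\to0$ and $p(A_k^c)=0$. Since $c\le\nu_\Phi$, the measure $c$ is absolutely continuous with respect to $P$.

Put $\Phi_k=I_{A_k^c}\Phi$. For $l>k$ we have $\|\Phi_l-\Phi_k\|=c(A_k\setminus A_l)\le c(A_k)$, so $\Phi_k$ converges in norm to some $\Phi'$. We get $\nu_{\Phi'}(A)=\lim_kc(A\setminus A_k)=c(A)$, whence $\Phi'\in\En$. Also $I_{A_k^c}\Phi'=I_{A_k^c}\Phi$ for every $k$, whence $\Phi-\Phi'\in\Ep$.
\end{proof}

The proof of Theorem~\ref{thm.random} requires four lemmas. The first is a standard consequence of the Hahn--Banach theorem.

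\begin{lemma}\label{lem.HB}
Let $T:V\to W$ be a bounded linear operator between Banach spaces, let $C\subseteq V$ be convex, and let $\zeta\in V^{**}$ lie in the weak$^*$ closure of $C$. If $w\in W$ and $\|T^{**}\zeta-w\|<r$, then $\zeta$ lies in the weak$^*$ closure of the convex set $\{v\in C\mid\|Tv-w\|<r\}$.
\end{lemma}

\begin{proof}
Otherwise there is a convex weak$^*$ open set $U\ni\zeta$ such that $\|Tv-w\|\ge r$ on $C\cap U$. Separate the convex set $T(C\cap U)-w$ from the open ball of radius $r$. This gives $\psi\in W^*$ with $\|\psi\|=1$ and $\re\psi(Tv-w)\ge r$ on $C\cap U$. Since $\zeta$ is in the weak$^*$ closure of $C\cap U$, we obtain $\|T^{**}\zeta-w\|\ge r$, a contradiction.
\end{proof}

For $C\subseteq X$ and a nonempty finite $F\subseteq X$, consider the relative Chebyshev radius
\[
r_C(F):=\inf_{c\in C}\max_{y\in F}\|y-c\|.
\]
The next lemma extends the known fact that $1$-complemented subspaces of $L$-embedded spaces are $L$-embedded \cite[Chapter~IV]{HWW}. It is close in spirit to the study of ideals in \cite{Rao01}.

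\begin{lemma}\label{lem.sub}
Let $X$ be $L$-embedded. Let $Y\subseteq X$ be a closed subspace such that $r_Y(F)=r_X(F)$ for every nonempty finite $F\subseteq Y$. Then $\pi(Y^{\perp\perp})\subseteq Y$. In particular, $Y$ is $L$-embedded.
\end{lemma}

\begin{proof}
Let $z\in Y^{\perp\perp}$, $u=\pi z$ and $r>d(z)$. By Lemma~\ref{lem.HB}, $z$ lies in the weak$^*$ closure of
\[
C:=\{y\in Y\mid\|y-u\|<r\}.
\]
Every nonempty finite $F\subseteq C$ satisfies $r_Y(F)=r_X(F)<r$. Hence the weak$^*$ compact sets $\{z'\in Y^{\perp\perp}\mid\|z'-y\|\le r\}$, $y\in C$, have the finite intersection property. Let $z'$ belong to all of them.

By \eqref{eq.L}, $\|y-\pi z'\|\le r-d(z')$ for all $y\in C$. Closed balls of $X^{**}$ are weak$^*$ closed, so $\|z-\pi z'\|\le r-d(z')$. Two more applications of \eqref{eq.L} give
\[
\|z'-u\|=d(z')+\|\pi z'-u\|=d(z')+\|z-\pi z'\|-d(z)\le r-d(z).
\]
Therefore $\dist(u,Y)=\dist(u,Y^{\perp\perp})\le r-d(z)$. Letting $r\downarrow d(z)$ gives $u\in Y$.
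\end{proof}

Call a nonempty countable set $C\subseteq X$ \emph{saturated} if it satisfies two conditions:
\begin{itemize}
\item $C$ is closed under linear combinations with coefficients in $\mathbb Q$ (in $\mathbb Q+i\mathbb Q$ for complex $X$);
\item $r_C(F)=r_X(F)$ for every nonempty finite $F\subseteq C$.
\end{itemize}
Every countable set is contained in a saturated one: adjoin such combinations and approximate Chebyshev centres countably many times. The union of an increasing sequence of saturated sets is saturated. The radii depend continuously on the points of $F$, so the closure of a saturated set satisfies the hypothesis on $Y$ in Lemma~\ref{lem.sub}.

In the next two lemmas we fix $\Phi_1,\Phi_2\in\En$ and put $\Phi_3=\Phi_1+\Phi_2$. The index $i$ runs over $\{1,2,3\}$. Treating the three elements together will give the additivity of $\Pi$.

\begin{lemma}\label{lem.helly}
Let $D\subseteq X$ and $H\subseteq E^*$ be finite, and let $\varepsilon>0$. There are simple functions $f_1,f_2\in E$ such that, with $f_3=f_1+f_2$,
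\[
\int\bigl(|f_i-x|-|\Phi_i-x|\bigr)^+dP<\varepsilon,\qquad\int|\langle f_i-\Phi_i,\varphi\rangle|\,dP<\varepsilon
\]
for all $i$, all $x\in D$ and all $\varphi\in H$.
\end{lemma}

\begin{proof}
We may assume that $0\in D$. Let $V=E\oplus E$ and $\zeta=(\Phi_1,\Phi_2)\in V^{**}$. For $v=(v_1,v_2)\in V$, write $v_3=v_1+v_2$.

Consider the naturally directed set of triples $\alpha=(U,\mathcal A,\delta)$, where $U$ is a weak$^*$ neighbourhood of $\zeta$, the family $\mathcal A\subseteq\F$ is finite and contains $\Omega$, and $0<\delta<1$. Start from $C=V$ and apply Lemma~\ref{lem.HB} finitely many times, to the operators $v\mapsto I_Av_i$. We obtain $v^\alpha\in V\cap U$ with
\[
\|I_A(v^\alpha_i-x)\|<\|I_A(\Phi_i-x)\|+\delta\qquad\text{for all }i,\ A\in\mathcal A,\ x\in D.
\]
The net $(v^\alpha)$ is bounded and converges weak$^*$ to $\zeta$. Since the norm is weak$^*$ lower semicontinuous, we have, for every $A\in\F$,
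\[
\int_A|v_i^\alpha-x|\,dP\to\int_A|\Phi_i-x|\,dP,\qquad\int_A\langle v_i^\alpha,\varphi\rangle\,dP\to\int_A\langle\Phi_i,\varphi\rangle\,dP.
\]
Simple functions are dense in $L^\infty(P)$. Hence the bounded nets $|v_i^\alpha-x|$ and $\langle v_i^\alpha,\varphi\rangle$ converge weakly in $L^1(P)$ to $|\Phi_i-x|$ and $\langle\Phi_i,\varphi\rangle$, respectively.

Apply Mazur's theorem in a finite power of $L^1(P)$. It gives one finite family of convex weights $(\lambda_\alpha)$ for which all the corresponding averages are at distance less than $\varepsilon$ from their limits. Put $f_i=\sum_\alpha\lambda_\alpha v_i^\alpha$. Since $|f_i-x|\le\sum_\alpha\lambda_\alpha|v_i^\alpha-x|$, both required inequalities hold. They are strict and their left sides are continuous on $E$, so $f_1$ and $f_2$ may be replaced by simple functions.
\end{proof}

The following lemma provides the partial solutions.

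\begin{lemma}\label{lem.partial}
Let $X$ be $L$-embedded and let $S\subseteq X$ be separable. There are a separable closed subspace $Y$ with $S\subseteq Y\subseteq X$, and functions $u_i\in L^1(P,Y)$ with $u_3=u_1+u_2$, such that
\begin{equation}\label{eq.partial}
|\Phi_i-f|=|\Phi_i-u_i|+|u_i-f|\quad\text{a.s.}
\end{equation}
for all $i$ and all $f\in L^1(P,Y)$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Choice of countably many data.} Let $C_0$ be a saturated set whose closure contains $S$. Suppose that saturated sets $C_0\subseteq\dots\subseteq C_{n-1}$ have been chosen, with enumerations $C_k=\{x_{k,l}\mid l\in\mathbb N\}$. Put
\[
D_n=\{x_{k,l}\mid k<n,\ l\le n\}.
\]
For each $i$ and each $x\in D_n$, choose $\varphi_{i,x,n}\in B_{E^*}$ with
\[
\re(\Phi_i-x)(\varphi_{i,x,n})>\|\Phi_i-x\|-2^{-n}.
\]
By \eqref{eq.rn} and \eqref{eq.pair}, the function $|\Phi_i-x|-\re\langle\Phi_i-x,\varphi_{i,x,n}\rangle$ is nonnegative and has integral less than $2^{-n}$.

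Let $H_n$ be the finite set of all functionals chosen up to this stage. Apply Lemma~\ref{lem.helly} to $D_n$, $H_n$ and $\varepsilon=2^{-n}$, and call the resulting simple functions $f_i^n$. Choose a saturated set $C_n$ containing $C_{n-1}$ and all values of these functions. This completes the induction.

The set $D:=\bigcup_nC_n=\bigcup_nD_n$ is saturated. Let $Y$ be its closure, and let $H=\bigcup_nH_n$.

\smallskip
\textbf{Step 2. Passage to a single point of $\Omega$.} Fix representatives of the countably many functions involved. The errors in Step~1 are summable. Hence there is $\Omega_0\in\F$ with $P(\Omega_0)=1$ such that the following hold for all $\omega\in\Omega_0$, all $i$, all $x\in D$ and all $\varphi\in H$:
\begin{enumerate}
\item[(a)] $\limsup_n\|f_i^n(\omega)-x\|\le|\Phi_i-x|(\omega)<\infty$;
\item[(b)] $\lim_n\langle f_i^n-x,\varphi\rangle(\omega)=\langle\Phi_i-x,\varphi\rangle(\omega)$;
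\item[(c)] $\lim_n\re\langle\Phi_i-x,\varphi_{i,x,n}\rangle(\omega)=|\Phi_i-x|(\omega)$;
\item[(d)] $\bigl\|\sum_n\lambda_nf_i^n(\omega)-x\bigr\|\ge\sum_n\lambda_n\re\langle f_i^n-x,\varphi\rangle(\omega)$ for every finite family of convex weights $(\lambda_n)$.
\end{enumerate}
Here (d) follows from \eqref{eq.pair} for rational weights, and then by continuity for all weights.

Fix a free ultrafilter on $\mathbb N$. For $\omega\in\Omega_0$, the sequence $(f_i^n(\omega))_n$ is bounded by (a). Let $z_i(\omega)\in Y^{\perp\perp}$ be its weak$^*$ limit along the ultrafilter. Then $z_3(\omega)=z_1(\omega)+z_2(\omega)$. No measurability of $z_i$ is asserted. We claim that
\begin{equation}\label{eq.type}
\|z_i(\omega)-x\|=|\Phi_i-x|(\omega),\qquad x\in D.
\end{equation}

The inequality $\le$ follows from (a). For the converse, let $r>\|z_i(\omega)-x\|$. By Lemma~\ref{lem.HB}, for every $N$ some convex combination of $\{f_i^n(\omega)\mid n\ge N\}$ is at distance less than $r$ from $x$. By (d),
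\[
\inf_{n\ge N}\re\langle f_i^n-x,\varphi\rangle(\omega)\le r,\qquad\varphi\in H.
\]
Letting $N\to\infty$ and using (b), we get $\re\langle\Phi_i-x,\varphi\rangle(\omega)\le r$ for every $\varphi\in H$. Now (c) gives $|\Phi_i-x|(\omega)\le r$, which proves \eqref{eq.type}.

\smallskip
\textbf{Step 3. Measurability.} Put $u_i(\omega)=\pi z_i(\omega)$ and $s_i(\omega)=d(z_i(\omega))$ on $\Omega_0$, and put both equal to zero elsewhere. Then $u_3=u_1+u_2$. By Lemma~\ref{lem.sub}, each $u_i$ takes its values in $Y$. By \eqref{eq.L} and \eqref{eq.type},
\begin{equation}\label{eq.const}
|\Phi_i-x|(\omega)=s_i(\omega)+\|u_i(\omega)-x\|,\qquad\omega\in\Omega_0,\ x\in D.
\end{equation}
As $D$ is dense in $Y$, this implies that $s_i=\inf_{x\in D}|\Phi_i-x|$ on $\Omega_0$. So $s_i$ is measurable, and hence so is $\omega\mapsto\|u_i(\omega)-x\|$ for every $x\in D$. Since $Y$ is separable, $u_i$ is strongly measurable. Taking $x=0$ in \eqref{eq.const} gives $|u_i|\le|\Phi_i|$, so $u_i\in L^1(P,Y)$.

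\smallskip
\textbf{Step 4. Passage to the $\sigma$-stable hull.} Let $f=\sum_kI_{A_k}x_k\in\sigma(D)\cap E$. By \eqref{eq.rn}, we have $I_{A_k}|\Phi_i-f|=I_{A_k}|\Phi_i-x_k|$ for each $k$. Thus \eqref{eq.const} yields
\[
|\Phi_i-f|=s_i+|u_i-f|\quad\text{a.s.}
\]
Both sides are continuous maps of $f\in E$ into $L^1(P)$, and $\sigma(D)\cap E$ is dense in $L^1(P,Y)$. The identity therefore holds for all $f\in L^1(P,Y)$. The choice $f=u_i$ shows that $s_i=|\Phi_i-u_i|$, and \eqref{eq.partial} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.random}]
Let $\Phi\in\En$. Choose $g_k\in E$ with $\|\Phi-g_k\|\to\dist(\Phi,E)$, and a separable set $S$ in which all the $g_k$ take their values almost surely. Apply Lemma~\ref{lem.partial} with $\Phi_1=\Phi$ and $\Phi_2=0$, and write $u=u_1$. Integration of \eqref{eq.partial} gives $\|\Phi-u\|\le\|\Phi-g_k\|$ for all $k$. Hence
\[
\|\Phi-u\|=\dist(\Phi,E).
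\]

Now let $f\in E$ be arbitrary. Apply the lemma again, with a separable set in which both $u$ and $f$ take their values almost surely. We obtain $u'\in E$ such that
\[
\|\Phi-u\|=\|\Phi-u'\|+\|u'-u\|\qquad\text{and}\qquad|\Phi-f|=|\Phi-u'|+|u'-f|.
\]
Since $u$ is a nearest point to $\Phi$ in $E$, the first equality forces $u'=u$. The second is then \eqref{eq.main} with $\Pi\Phi:=u$.

By \eqref{eq.main}, $\Pi\Phi$ is the unique nearest point to $\Phi$ in $E$. Hence $\Pi$ is homogeneous and fixes every element of $E$.

Finally, let $\Phi_1,\Phi_2\in\En$ and $\Phi_3=\Phi_1+\Phi_2$. Apply Lemma~\ref{lem.partial} with a separable set in which the three functions $\Pi\Phi_i$ take their values almost surely. Taking $f=\Pi\Phi_i$ in \eqref{eq.partial} and integrating shows, as above, that $u_i=\Pi\Phi_i$. Since $u_3=u_1+u_2$, the map $\Pi$ is additive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
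Let $X$ be $L$-embedded, and suppose first that $\mu=P$. Write $\Theta\in E^{**}$ as $\Theta=\Phi+\Psi$ with $\Phi\in\En$ and $\Psi\in\Ep$. Then $Q\Theta:=\Pi\Phi$ defines a linear projection of $E^{**}$ onto $E$. By Proposition~\ref{prop.YH}, and by \eqref{eq.main} with $f=0$,
\[
\|\Theta\|=\|\Psi\|+\|\Phi-\Pi\Phi\|+\|\Pi\Phi\|=\|\Theta-Q\Theta\|+\|Q\Theta\|.
\]
So $E$ is $L$-embedded.

For general $\mu$, choose a maximal family of sets of finite positive measure whose pairwise intersections are null. Up to a null set, each integrable function is carried by countably many of these sets. Hence $L^1(\mu,X)$ is isometric to an $\ell^1$-sum of spaces $L^1(P_\gamma,X)$, where each $P_\gamma$ is a probability measure. It is therefore $L$-embedded.

Conversely, $X$ is isometric to the range $Y$ of a norm-one projection on $L^1(\mu,X)$. Such a projection does not increase distances to points of $Y$, so the Chebyshev radius of a finite subset of $Y$ is the same in $Y$ as in $L^1(\mu,X)$. If $L^1(\mu,X)$ is $L$-embedded, Lemma~\ref{lem.sub} shows that $Y$ is $L$-embedded.
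\end{proof}

\subsection{Proofs of the results in Subsection~\ref{sec.2.3}}\label{sec.3.2}

\begin{proof}[Proof of Theorem~\ref{thm.measures}]
For $m\in\operatorname{cabv}(P,X)$ and a finite measurable partition $\mathcal P$, put
\[
m_{\mathcal P}=\sum_{A\in\mathcal P,\ P(A)>0}\frac{m(A)}{P(A)}\,I_A\in E.
\]
Fix an ultrafilter on the set of finite partitions that contains the order filter of refinement. Let $Jm\in E^{**}$ be the weak$^*$ limit of $m_{\mathcal P}$ along it. Then $J$ is linear and $\|Jm\|\le\|m\|$. If $m$ has a Bochner density $f$, then $m_{\mathcal P}\to f$ in norm, so $Jm=f$.

Given a partition $\mathcal P$ and functionals $x_A^*\in B_{X^*}$, define $\varphi\in B_{E^*}$ by $\varphi(f)=\sum_{A\in\mathcal P}x_A^*(\int_Af\,dP)$. Then $(Jm)(\varphi)=\sum_{A\in\mathcal P}x_A^*(m(A))$. Taking the supremum over all choices gives $\|Jm\|\ge\|m\|$.

Thus $J$ is an isometry that fixes $E$. If $Q$ is the $L$-projection of $E^{**}$ onto $E$, then $QJ$ is an $L$-projection of $\operatorname{cabv}(P,X)$ onto $E$.
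\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.balls}]
Let the balls have centres $f_\gamma$ and radii $r_\gamma$, and fix one index $\gamma_0$. After replacing $P$ by an equivalent probability measure, we may assume that $h:=|f_{\gamma_0}|+r_{\gamma_0}$ is integrable.

For each finite set $\Gamma\ni\gamma_0$ of indices, choose $g_\Gamma$ in the corresponding intersection. Then $|g_\Gamma|\le h$, so the net $(g_\Gamma)$ has a weak$^*$ cluster point $\Phi\in E^{**}$. Since $\|I_A\Phi\|\le\int_Ah\,dP$ for all $A$, we have $\Phi\in\En$. Put $u=\Pi\Phi$.

Fix $\gamma$ and a set $A\in\F$ on which $|f_\gamma|+r_\gamma$ is bounded. Then $f:=I_Af_\gamma\in E$, and $\|I_A(g_\Gamma-f)\|\le\int_Ar_\gamma\,dP$ whenever $\gamma\in\Gamma$. By \eqref{eq.main} and weak$^*$ lower semicontinuity,
\[
\int_A|u-f_\gamma|\,dP\le\int_A|\Phi-f|\,dP=\|I_A(\Phi-f)\|\le\int_Ar_\gamma\,dP.
\]
As this holds for every such $A$, we conclude that $|u-f_\gamma|\le r_\gamma$ a.s.
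\end{proof}

\subsection{Proof of the result in Subsection~\ref{sec.2.4}}\label{sec.3.3}

Let $\mathbb T=\bigcup_{L\ge0}\{0,1\}^L$ be the dyadic tree. Write $\ell(t)$ for the length, or level, of a node $t$, and write $s\succeq t$ if $s$ extends $t$. For a finitely supported function $g:\mathbb T\to\mathbb R$, put
\[
\widehat g(t)=\max_{s\succeq t}|g(s)|,\qquad\mathcal N(g)=\sup_{L\ge0}\frac1{L+1}\sum_{\ell(t)=L}\widehat g(t).
\]
Then $\mathcal N(g)\ge\max_t|g(t)|$, and $\mathcal N(g)$ does not increase when the values $|g(t)|$ are decreased. In this subsection, $X$ is the completion of the finitely supported functions on $\mathbb T$ under the norm
\[
\|x\|=\sup\Bigl\{\sum_tg(t)x(t)\Bigm|\mathcal N(g)\le1\Bigr\}.
\]
The unit vectors $(e_t)_{t\in\mathbb T}$ form a normalized $1$-unconditional basis of $X$. Each finitely supported $g$ acts on $X$ as a functional of norm at most $\mathcal N(g)$.

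\begin{lemma}\label{lem.schur}
The space $X$ has the Schur property and is SWCG.
\end{lemma}

\begin{proof}
Suppose that $X$ is not Schur. A gliding hump argument gives a normalized weakly null sequence $(x_k)$ and integers $b_0<b_1<\cdots$ such that $x_k$ is supported on the levels in $(b_{k-1},b_k]$. Choose $g_k$, supported in the support of $x_k$, with $\mathcal N(g_k)\le1$ and $g_k(x_k)=1$.

After passing to a subsequence, we may assume that $\widehat g_k(t)\to\gamma(t)$ for every $t$, and that
\[
\sum_{\ell(t)\le b_{k-1}}|\widehat g_k(t)-\gamma(t)|\le2^{-k},\qquad k\ge2.
\]
Note that $\sum_{\ell(t)=L}\gamma(t)\le L+1$ for every $L$.

Put $G_n=g_1+\dots+g_n$. The supports are disjoint, so $\widehat G_n=\max_{k\le n}\widehat g_k$. Fix $L$, and let $j\ge1$ be the least index with $b_j\ge L$. For $k<j$, the function $\widehat g_k$ vanishes on level $L$. For $k>j$, we have $L\le b_{k-1}$. Hence
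\[
\sum_{\ell(t)=L}\widehat G_n(t)\le\sum_{\ell(t)=L}\Bigl(\widehat g_j(t)+\gamma(t)+\sum_{k>j}|\widehat g_k(t)-\gamma(t)|\Bigr)\le2(L+1)+1.
\]
So $\mathcal N(G_n)\le3$ for all $n$. A weak$^*$ cluster point of $(G_n)$ in $X^*$ takes the value $1$ at every $x_k$. This contradicts the weak convergence of $(x_k)$ to zero.

By the Schur property, weakly compact subsets of $X$ are norm compact. Let $(y_n)$ be dense in $B_X$, and let $G$ be the closed absolutely convex hull of $\{y_n/n\mid n\in\mathbb N\}$. Then $G$ is compact and $\bigcup_nnG$ is dense in $X$. Every compact set has a finite $\varepsilon$-net in some $nG$, so $X$ is SWCG.
\end{proof}

Let $P$ be atomless. Choose independent random variables $\xi_1,\xi_2,\dots$ such that $\xi_m$ is uniformly distributed on $\{0,1\}^m$. Write $t0^j$ for the node $t$ followed by $j$ zeros, and define simple functions $f_{m,j}\in E$ by
\[
f_{m,j}(\omega)=e_{\xi_m(\omega)0^j},\qquad m,j\in\mathbb N.
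\]

\begin{lemma}\label{lem.array}
\begin{enumerate}
\item[(1)] For every $m$ and every finite sequence of scalars $(a_j)$, we have $\|\sum_ja_jf_{m,j}\|=\sum_j|a_j|$.
\item[(2)] For every sequence $(j_m)$ in $\mathbb N$, the sequence $(f_{m,j_m})_m$ is weakly null in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For fixed $\omega$, the nodes $\xi_m(\omega)0^j$ are distinct and lie on one branch. A function $g$ supported on finitely many of them, with values $\pm1$ there, has $\mathcal N(g)\le1$. Hence $\|\sum_ja_jf_{m,j}(\omega)\|=\sum_j|a_j|$, and we integrate.

(2) Fix $L\ge1$, put $N=4^L$, and let $M$ be any set of $N$ indices, all at least $L$. For $\ell(t)=L$, put
\[
p_t=\frac1N\,\#\{m\in M\mid\xi_m\succeq t\}.
\]
If $\mathcal N(g)\le1$, then
\[
\frac1N\sum_{m\in M}g(\xi_m0^{j_m})\le\sum_{\ell(t)=L}p_t\,\widehat g(t)\le(L+1)\max_tp_t.
\]
By independence, each $p_t$ has mean $2^{-L}$ and variance at most $2^{-L}/N$. Therefore
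\[
\int\max_tp_t\,dP\le2^{-L}+\Bigl(\sum_{\ell(t)=L}\operatorname{Var}p_t\Bigr)^{1/2}\le2^{-L}+N^{-1/2}=2^{1-L}.
\]
It follows that
\[
\Bigl\|\frac1N\sum_{m\in M}f_{m,j_m}\Bigr\|\le(L+1)2^{1-L}.
\]
Thus every subsequence of $(f_{m,j_m})_m$ has convex combinations of arbitrarily small norm. No functional can then stay above a positive constant along a subsequence, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.swcg}]
By Lemma~\ref{lem.schur}, only the assertion about $E=L^1(P,X)$ remains to be proved. Suppose that $T:E\to W$ is an isomorphic embedding into an SWCG space, scaled so that $\|Tf\|\ge\|f\|$ for all $f$. Let $G\subseteq W$ be an absolutely convex weakly compact set as in the definition of SWCG.

We claim that for every $m$ there is $j_m$ with
\begin{equation}\label{eq.far}
Tf_{m,j_m}\notin mG+\tfrac12B_W.
\end{equation}
Otherwise, for some $m$ and all $j$, there is $w_j\in mG$ with $\|Tf_{m,j}-w_j\|\le\frac12$. By the Eberlein--\v Smulian theorem, some subsequence $(w_{n_k})$ converges weakly. By Mazur's theorem, there are finitely many convex weights $\lambda_k$ with $\|\sum_k\lambda_k(w_{n_{2k}}-w_{n_{2k+1}})\|<1$. Lemma~\ref{lem.array}(1) then gives
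\[
2=\Bigl\|\sum_k\lambda_k(f_{m,n_{2k}}-f_{m,n_{2k+1}})\Bigr\|\le\Bigl\|\sum_k\lambda_k(Tf_{m,n_{2k}}-Tf_{m,n_{2k+1}})\Bigr\|<1+1,
\]
which is impossible. This proves the claim.

By Lemma~\ref{lem.array}(2), the set $K=\{Tf_{m,j_m}\mid m\in\mathbb N\}\cup\{0\}$ is weakly compact. Hence $K\subseteq nG+\frac12B_W$ for some $n$. This contradicts \eqref{eq.far} for $m=n$.
\end{proof}

\section{Concluding remark}\label{sec.4}

The two answers differ in the way the properties behave under concatenation. Identity \eqref{eq.main} passes from a set of test functions to the integrable elements of its $\sigma$-stable hull. This is what reduces Problem~\ref{prob.A} to countably many pointwise conditions.

Weak compactness does not pass to $\sigma$-stable hulls, as the example shows directly. Let $h_m=f_{m,j_m}$ be any of the weakly null sequences in Lemma~\ref{lem.array}. By the second Borel--Cantelli lemma, there are $\mathbb N$-valued random variables $n_1,n_2,\dots$ such that, almost surely,
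\[
\xi_{n_k}\succeq0^k\qquad\text{and}\qquad n_{k+1}>n_k+j_{n_k}\qquad\text{for all }k.
\]
The nodes $\xi_{n_k}0^{j_{n_k}}$ are then distinct, and they have at most $L+1$ ancestors on level $L$. As in Lemma~\ref{lem.array}(1), the functions
\[
\sum_mI_{\{n_k=m\}}h_m\in\sigma(\{h_m\mid m\in\mathbb N\}),\qquad k\in\mathbb N,
\]
are isometrically equivalent to the basis of $\ell^1$. So Theorem~\ref{thm.swcg} is consistent with the positive result of \cite{LR} for decomposable sets.

Our proof of Theorem~\ref{thm.random} uses the fact that $\pi z$ is determined by the distances from $z$ to the points of $X$. It does not decide when $L^1(\mu,X)$ is complemented in its bidual if $X$ is only assumed to be complemented in $X^{**}$.

\begin{thebibliography}{99}

\bibitem{BGM} U. Bader, T. Gelander and N. Monod, A fixed point theorem for $L^1$, Invent. Math. 189 (2012), 143--148.

\bibitem{Emm} G. Emmanuele, Remarks on the complementability of spaces of Bochner integrable functions in spaces of vector measures, Comment. Math. Univ. Carolin. 37 (1996), 217--228.

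\bibitem{Guo10} T. Guo, Relations between some basic results derived from two kinds of topologies for a random locally convex module, J. Funct. Anal. 258 (2010), 3024--3047.

\bibitem{GMPTY} T. Guo, X. Mu, E. Pasqualetto, Q. Tu and G. Yang, Stable topology and stable compactness, arXiv:2610.22185 (2026).

\bibitem{GMT} T. Guo, X. Mu and Q. Tu, The random KKM mapping principle and its applications, arXiv:2611.18408 (2026).

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, $M$-Ideals in Banach Spaces and Banach Algebras, Lecture Notes in Math. 1547, Springer, Berlin, 1993.

\bibitem{HLR} R. Haydon, M. Levy and Y. Raynaud, Randomly Normed Spaces, Hermann, Paris, 1991.

\bibitem{HM} R. Haydon and B. Maurey, On Banach spaces with strongly separable types, J. London Math. Soc. (2) 33 (1986), 484--498.

\bibitem{LR} S. Lajara and J. Rodr\'iguez, Lebesgue--Bochner spaces, decomposable sets and strong weakly compact generation, J. Math. Anal. Appl. 389 (2012), 665--669.

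\bibitem{Pf93} H. Pfitzner, $L$-summands in their biduals have Pe\l czy\'nski's property $(V^*)$, Studia Math. 104 (1993), 91--98.

\bibitem{Pf07} H. Pfitzner, Separable $L$-embedded Banach spaces are unique preduals, Bull. Lond. Math. Soc. 39 (2007), 1039--1044.

\bibitem{Ran} N. Randrianantoanina, Complemented copies of $\ell^1$ and Pe\l czy\'nski's property $(V^*)$ in Bochner function spaces, Canad. J. Math. 48 (1996), 625--640.

\bibitem{Rao94} T. S. S. R. K. Rao, $L^1(\mu,X)$ as a complemented subspace of its bidual, Proc. Indian Acad. Sci. Math. Sci. 104 (1994), 421--424.

\bibitem{Rao99} T. S. S. R. K. Rao, $L^1(\mu,X)$ as a constrained subspace of its bidual, Proc. Indian Acad. Sci. Math. Sci. 109 (1999), 309--315.

\bibitem{Rao01} T. S. S. R. K. Rao, On ideals in Banach spaces, Rocky Mountain J. Math. 31 (2001), 595--609.

\bibitem{Rod} J. Rodr\'iguez, A class of weakly compact sets in Lebesgue--Bochner spaces, Topology Appl. 222 (2017), 16--28.

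\bibitem{SW} G. Schl\"uchtermann and R. F. Wheeler, On strongly WCG Banach spaces, Math. Z. 199 (1988), 387--398.

\bibitem{Tal83} M. Talagrand, La propri\'et\'e de Dunford--Pettis dans $C(K,E)$ et $L^1(E)$, Israel J. Math. 44 (1983), 317--321.

\bibitem{Tal84} M. Talagrand, Weak Cauchy sequences in $L^1(E)$, Amer. J. Math. 106 (1984), 703--724.

\bibitem{YH} K. Yosida and E. Hewitt, Finitely additive measures, Trans. Amer. Math. Soc. 72 (1952), 46--66.

\end{thebibliography}

\end{document}
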